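# Uniqueness of vortex and hedgehog profiles for bistable nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ignat, Nguyen, Slastikov and Zarnescu proved that the problem $u''+\frac pr u'-\frac q{r^2}u=F(u)$, $u(0)=0$, $u(R)=1$, has a unique non-negative solution when $F<0$ on $(0,1)$ and $F'(1)>0$. We extend this to sign-changing nonlinearities, for all $p\in\mathbb R$, $q>0$ and $R\le\infty$, and we remove the condition $F'(1)>0$. In particular, the Landau–de Gennes radial hedgehog is unique at every temperature up to and including the nematic–isotropic transition. We show that uniqueness fails immediately above that temperature. The result also covers cubic–quintic vortices of every degree.

## 1. Introduction

Let $p\in\mathbb R$, $q>0$ and $0<R\le\infty$. We study
$$u''+\frac pr u'-\frac q{r^2}u=F(u)\quad\text{in }(0,R),\tag{1}$$
$$u(0)=0,\qquad u(R)=1.\tag{2}$$
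Solutions belong to $C^2(0,R)$, and (2) is understood in the sense of limits. Any other boundary value $s_+>0$ reduces to $1$ by scaling $u$. Throughout, we assume

**(H0)** $F\in C^1(\mathbb R)$, $F(0)=F(1)=0$, and $F\ge0$ on $[1,\infty)$.

We write $W(s)=\int_0^sF$.

### Previous results

The Ginzburg–Landau case $F(s)=s^3-s$ was treated in [2, 4, 5], and more general nonlinearities with $p=1$ in [1]. The strongest results I know of are the following.

* Ignat, Nguyen, Slastikov and Zarnescu [7, Theorem 1.1] prove existence and uniqueness of a non-negative solution for all $p,q,R$, provided $F<0$ on $(0,1)$ and $F'(1)>0$. For $p>0$ they exclude sign-changing solutions under further conditions on $F$ on $(-\infty,0)$ [7, Theorem 1.3]. They treat $p=0$ under additional hypotheses.
* Ignat and Nguyen [6, Theorem 2.1] allow $F'(1)=0$ when $R<\infty$, $p=q=N-1$, and the potential is a convex function of $1-s^2$ minimized at $s=1$. This again forces $F\le0$ on $[0,1]$.
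* For the Landau–de Gennes hedgehog at reduced temperature $t$ (see Corollary 3), Lamy [9] proves that minimizing profiles on balls are increasing for $t<1$. He proves their uniqueness for $t<0$, where $F<0$ on $(0,1)$. His argument is adapted to a sixth-order potential at moderately low temperatures in [10].

The scaling and sliding argument of [7] and the Pohozaev argument of [9] both rely on the sign of $F$. They do not apply when $0$ is a strict local minimum of $W$, as happens near a first-order phase transition. I know of no earlier uniqueness theorem for (1)–(2), valid for all radii, in that case.

### New results

Consider the following hypotheses.

**(H1)** There is $a\in[0,1)$ such that $F\ge0$ on $[0,a]$ and $F\le0$ on $[a,1]$.

**(H2)** $W(1)\le0$.

**(H3)** $2WF'\le F^2$ at every point of $(a,1)$ where $W>0$. Equivalently, $\sqrt W$ is concave there.

If $F\le0$ on $[0,1]$, all three hold with $a=0$. Moreover, (H3) follows from (H1) and (H2) when $F$ has the usual concave–convex shape (Section 8).

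**Theorem 1.** *Let $p\in\mathbb R$ and $q>0$, and assume (H0)–(H3).*

**(a)** *For every $R<\infty$, problem (1)–(2) has exactly one non-negative solution.*

**(b)** *For $R=\infty$ it has at most one non-negative solution. Such a solution exists if and only if*
$$W>W(1)\ \text{ on }[a,1)\tag{E}$$
*and at least one of the inequalities $p>0$, $W(1)<0$ holds.*

**(c)** *The solution satisfies $0<u<1$ and $u'>0$ in $(0,R)$. For every non-zero $\zeta\in C_c^1(0,R)$,*
$$\int_0^R\Big(\zeta'^2+\frac q{r^2}\zeta^2+F'(u)\zeta^2\Big)r^p\,dr>0 .$$

**(d)** *If $p\ge0$ and $W(-m)\ge\min_{[0,m]}W$ for all $m>0$, then every solution of (1)–(2) is non-negative. Uniqueness then holds among all solutions.*

The case $a=0$ already contains [7, Theorem 1.1], without the assumption $F'(1)>0$. Part (d) contains [7, Theorem 1.3] and includes $p=0$. Indeed, the hypotheses of that theorem imply $F(s)+F(-s)\le0$ on $[0,1]$ and $F\le0$ on $(-\infty,-1]$, so that $W(-m)\ge W(\min(m,1))$.

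Uniqueness can fail once $F$ changes sign.

**Theorem 2.** *Let $p,q>0$. In each of the following cases, (1)–(2) has at least two positive solutions for $R=\infty$, and at least three for every sufficiently large finite $R$.*

**(a)** *$F(s)=s(s-a)(s-1)$ with $\frac12<a<\frac12+\varepsilon$, for some $\varepsilon=\varepsilon(p,q)>0$.*

**(b)** *$q>p$, and $F$ is a suitable function satisfying (H0), (H1), (E) and $W(1)<0$.*

Theorem 1 applies to the cubic in (a) for all $a\le\frac12$, so this threshold is sharp. Part (b) shows that (H3) cannot be omitted from Theorem 1. We do not claim that (H3) is necessary.

**Corollary 3 (radial hedgehog).** *For $t<9/8$ let $h_+=\frac14(3+\sqrt{9-8t})$. In the normalization of [9], the hedgehog profile solves*
$$h''+\frac2rh'-\frac6{r^2}h=th-3h^2+2h^3,\qquad h(0)=0,\quad h(R)=h_+ .$$
*For every $t\le1$ and every $R\in(0,\infty]$, this problem has exactly one solution, with no sign or minimality assumption. There is $\varepsilon>0$ such that for $1<t<1+\varepsilon$ it has at least two positive solutions for $R=\infty$, and at least three for all large finite $R$.*

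Here $t=0$ is the supercooling temperature and $t=1$ is the nematic–isotropic transition temperature.

**Corollary 4 (cubic–quintic vortices).** *Let $p,q,\kappa>0$, $\theta\le\frac13$ and $F(s)=\kappa s(s^2-\theta)(s^2-1)$. Then (1)–(2) has exactly one solution for every $R\in(0,\infty]$.*

Planar vortices of degree $n$ correspond to $p=1$, $q=n^2$. The endpoint $\theta=\frac13$ is the Chern–Simons–Higgs potential $W=\frac\kappa6s^2(1-s^2)^2$.

### Method

We shoot from the origin and study the derivative $\phi$ of the solution with respect to the shooting parameter, as in the work of Coffman [3] and Kwong [8] on ground states. We also compare solutions at equal heights, as Peletier and Serrin do [11].

The new step is the proof that $\phi>0$ when $F$ changes sign. We find an explicit barrier for a Riccati equation attached to $\phi/(ru')$. The barrier inequality is an a priori estimate on the solution (Proposition 9). We prove it by showing that a trajectory which violates it can never reach the value $1$.

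## 2. The shooting problem

In this section only (H0) is assumed, unless stated otherwise.

### Solutions starting at the origin

Let $\gamma>0>\gamma_-$ be the roots of
$$I(\lambda)=\lambda(\lambda+p-1)-q,$$
and put $\nu=2\gamma+p>1$. With $u=r^\gamma f$, equation (1) becomes
$$(r^\nu f')'=r^{\nu-\gamma}F(r^\gamma f).\tag{3}$$
By [7, Proposition 2.2(i)], if $u$ solves (1) and is bounded near $0$, then $f$ has a finite limit $\alpha$ at $0$. By (3), $r^\nu f'$ also has a limit at $0$. This limit is zero because $f$ is bounded and $\nu>1$. Hence
$$f(r)=\alpha+\frac1{\nu-1}\int_0^r\tau\big(1-(\tau/r)^{\nu-1}\big)\,\tau^{-\gamma}F(\tau^\gamma f(\tau))\,d\tau .$$

The function $\tau^{-\gamma}F(\tau^\gamma f)$ and its $f$-derivative are continuous up to $\tau=0$. The contraction principle therefore gives, for each $\alpha$, a unique local solution, which we continue to a maximal solution $u_\alpha$ of (1). The pair $(f,f')$ is $C^1$ in $\alpha$ and continuous under $C^1_{\rm loc}$ perturbations of $F$, locally uniformly in $r\ge0$. A solution can be continued as long as it stays bounded, and $u_0\equiv0$.

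For $\alpha>0$ write $u=u_\alpha$ and $\phi=\partial_\alpha u_\alpha$. The integral equation gives, as $r\to0$,
$$u\sim\alpha r^\gamma,\qquad \phi\sim r^\gamma,\qquad \frac{ru'}u=\gamma+O(r^2),\qquad \frac{r\phi'}\phi=\gamma+O(r^2).\tag{4}$$
By (1), we also have $ru''/u'=\gamma-1+O(r^2)$.

Let $\mathcal L=\partial_r^2+\frac pr\partial_r-\frac q{r^2}-F'(u)$. Differentiating (1) gives
$$\mathcal L\phi=0,\qquad \mathcal Lu'=\frac p{r^2}u'-\frac{2q}{r^3}u,\qquad \mathcal L(ru')=2F(u).\tag{5}$$
If $u>0$ and $u'=u''=0$ at some point, then $u'''=-2qu/r^3<0$ there (an observation used in [9]). This has the following consequence.

**(C)** Critical points at which $u>0$ are isolated. If $u'\ge0$ just to the left of such a point, then $u''<0$ at that point.

If (H1) holds with $a>0$, then (3) gives, for every $\alpha>0$,
$$ru_\alpha'\ge\gamma u_\alpha>0\quad\text{until $u_\alpha$ reaches $a$.}\tag{6}$$
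In particular, $u_\alpha$ crosses the level $a$ at a finite radius with positive slope.

### Profiles

Every solution of (1)–(2) satisfies $u<1$ in $(0,R)$, because at an interior maximum with $u\ge1$ we would have $u''>0$. If $R<\infty$, then $u'(R)>0$, because $u'(R)=0$ would give $u''(R)=q/R^2>0$. A non-negative solution is positive, by uniqueness for the Cauchy problem, and equals $u_\alpha$ for some $\alpha>0$.

Call $u_\alpha$, with $\alpha>0$, a *profile* if there is $R=R(\alpha)\in(0,\infty]$ such that $u_\alpha'>0$ on $(0,R)$ and $u_\alpha(R)=1$. Let $\mathcal A$ be the set of $\alpha$ for which $u_\alpha$ is a profile with $R(\alpha)<\infty$. Let $\mathcal A_\infty$ be the corresponding set with $R(\alpha)=\infty$.

**Lemma 5 (comparison at equal heights).** *Let $0<c<m\le1$ and $0<\rho_1<\rho_2$. Let $u_1,u_2$ solve (1) with $u_i(\rho_i)=c$. Suppose that $u_2'>0$ on $[\rho_2,\rho_2^*)$ and $u_2(\rho_2^*)=m$, where $\rho_2^*\le\infty$. Assume one of the following:*

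*(i) $p\le0$ and $u_1'(\rho_1)>u_2'(\rho_2)$;*

*(ii) $F\le0$ on $[c,m]$ and $\rho_1u_1'(\rho_1)>\rho_2u_2'(\rho_2)$.*

*Then $u_1$ reaches $m$ at a finite radius $\rho_1^*$, and $u_1'>0$ on $[\rho_1,\rho_1^*]$.*

*Proof.* Let $[c,m')$, with $m'\le m$, be the maximal range that $u_1$ traverses with positive slope after $\rho_1$. Regard the radii $r_i$, the slopes $y_i=u_i'$ and $P_i=r_iy_i$ as functions of the height $s\in[c,m')$. They satisfy
$$\frac{dr}{ds}=\frac1y,\qquad \frac12\frac{d(y^2)}{ds}=F(s)+\frac{qs}{r^2}-\frac{py}r,$$
$$\frac{d\log r}{ds}=\frac1P,\qquad \frac12\frac{d(P^2)}{ds}=r^2F(s)+qs-(p-1)P .$$
It suffices to bound $y_1$ or $P_1$ below by a positive constant. Then $u_1$ reaches $m'$ at a finite radius with positive slope, which forces $m'=m$.

(i) As long as $y_1>y_2$, we have $r_1<r_2$, so $y_1^2-y_2^2$ increases. Hence $y_1^2\ge y_1(c)^2-y_2(c)^2>0$ throughout.

(ii) Put $\lambda=(\rho_1/\rho_2)^2<1$. As long as $P_1>P_2$, we have $r_1^2\le\lambda r_2^2$ and
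$$\frac12\frac d{ds}(P_1^2-P_2^2)\ge-\frac{|p-1|}{P_1+P_2}(P_1^2-P_2^2).$$
By Gronwall's inequality, $P_1>P_2$ on all of $[c,m')$. The function $S=P_1^2-\lambda P_2^2$ therefore satisfies $(1-\lambda)P_1^2\le S\le P_1^2$. Also,
$$\frac12\frac{dS}{ds}=(r_1^2-\lambda r_2^2)F+(1-\lambda)qs-(p-1)(P_1-\lambda P_2)\ge(1-\lambda)qc-C\sqrt S .$$
Thus $S$, and hence $P_1$, has a positive lower bound. ∎

For a solution $u$ and a number $m>0$, define
$$E_m=\tfrac12u'^2-W(u)+\frac{q(m^2-u^2)}{2r^2}.$$
Then
$$E_m'=-\frac pru'^2-\frac{q(m^2-u^2)}{r^3}.\tag{7}$$

**Lemma 6.** *Every non-negative solution of (1)–(2) is a profile.*

*Proof.* Otherwise $u'$ has a first zero $r_1<R$. By (C), this is a strict local maximum, of height $m\in(0,1)$. Let $r_3\in(r_1,R)$ be the next point where $u=m$.

If $p\ge0$, then $E_m$ is strictly decreasing on $[r_1,r_3]$ by (7). This contradicts $E_m(r_3)\ge-W(m)=E_m(r_1)$.

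If $p<0$, let $r_2$ be the last critical point in $(r_1,r_3)$. Then $u'>0$ on $(r_2,r_3)$. Choose $c$ slightly larger than $u(r_2)$. The passage through $c$ in $(0,r_1)$ is earlier and has larger slope than the passage in $(r_2,r_3)$. Lemma 5(i) gives $u'(r_1)>0$, a contradiction. ∎

We also use the energy
$$G=\tfrac12u'^2-W(u),\qquad G'=\frac{quu'}{r^2}-\frac pru'^2 .\tag{8}$$

**Lemma 7.** *There is $C_0=C_0(p,q,F)$ with the following property. Suppose that $r_0\ge1$, $u'(r_0)\le1$, and that $0\le u\le1$ and $u'\ge0$ on $[r_0,r_1]$. Then $u'\le C_0$ and $|G-G(r_0)|\le C_0/r_0$ on $[r_0,r_1]$.*

*Proof.* Let $Y=\max_{[r_0,r_1]}u'$. Since $\int u'\le1$, (8) gives $|G-G(r_0)|\le(q+|p|Y)/r_0$. Hence $\frac12Y^2\le\frac12+2\max_{[0,1]}|W|+q+|p|Y$, which bounds $Y$. ∎

**Lemma 8.** *The set $\mathcal A$ is open and contains all large $\alpha$. On $\mathcal A$ we have $R'(\alpha)=-\phi(R)/u_\alpha'(R)$, and $R(\alpha)\to0$ as $\alpha\to\infty$. For every boundary point $\beta\ge0$ of $\mathcal A$:*

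*(i) $R(\alpha)\to\infty$ as $\alpha\to\beta$ within $\mathcal A$;*

*(ii) $u_\beta$ is non-decreasing on $(0,\infty)$, and its limit $\ell\in[0,1]$ satisfies $W(\ell)\le W(1)$;*

*(iii) if $\beta>0$ and (H1) and (E) hold, then $\beta\in\mathcal A_\infty$.*

*Proof.* Openness and the formula for $R'$ follow from $u_\alpha'(R)>0$ and the implicit function theorem. The function $u_\alpha(\alpha^{-1/\gamma}r)$ is the solution with shooting parameter $1$ for the nonlinearity $\alpha^{-2/\gamma}F$. It converges to $r^\gamma$ as $\alpha\to\infty$. This gives the statements about large $\alpha$.

(i) Suppose that $\alpha_j\to\beta$ and $R(\alpha_j)\to R_0<\infty$. By continuous dependence, $R_0>0$, the function $u_\beta$ is non-decreasing on $(0,R_0]$, and $u_\beta(R_0)=1$. Then $\beta>0$, and (C) gives $\beta\in\mathcal A$. This is impossible because $\mathcal A$ is open.

(ii) By (i), $u_\beta$ is global and non-decreasing, with values in $[0,1]$. Choose $r_j\to\infty$ with $u_\beta'(r_j)\to0$. For fixed large $j$ and $\alpha\in\mathcal A$ near $\beta$, Lemma 7 gives
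$$-W(1)\le G_\alpha(R(\alpha))\le G_\alpha(r_j)+C_0/r_j .$$
Let $\alpha\to\beta$, and then $j\to\infty$.

(iii) We have $\ell>a$. This is clear if $a=0$, and follows from (6) otherwise. Now (ii) and (E) give $\ell=1$, and (C) gives $u_\beta'>0$. ∎

## 3. The a priori estimate

In this section $p>0$, hypotheses (H0)–(H3) hold, and $u$ is a profile on $(0,R)$ with $R\le\infty$.

On $[0,1]$ put $\psi=\sqrt{2\max(W,0)}$. By (H2), $\psi(1)=0$. Where $\psi>0$, it is $C^2$ and satisfies
$$F=\psi\psi',\qquad \psi''=\frac{2WF'-F^2}{\psi^3}.$$
At such points, $\psi'\ge0$ on $[0,a]$, while $\psi'\le0$ and $\psi''\le0$ on $[a,1)$.

From now on a dot denotes $r\,\frac d{dr}$, and $\psi,\psi',\psi'',F,W$ are evaluated at $u(r)$ unless an argument is shown. Set
$$y=u',\qquad v=\frac ur,\qquad d=\psi-y .$$
Then $y,v>0$ and
$$\dot v=y-v,\qquad \dot y=qv-py+rF.\tag{9}$$
By (4), $\psi/y=O(r)$, so $d<0$ near $r=0$. On the open set $\{d>0\}$ we have $\psi>0$, and we define
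$$X=-\frac{r\psi'\,d}{\psi}.$$

**Proposition 9.** *At every point where $d>0$,*
$$1+X\le\frac{qv}d .$$

*Proof.* For $\lambda\ge1$ put $H_\lambda=\lambda d-qv$. Note that $H_\lambda>0$ implies $\psi>d>H_\lambda/\lambda>0$.

On $\{d>0\}$, (9) and $\dot\psi=r\psi'y$ give
$$\dot d=X\psi-qv+py,\qquad \frac{\dot\psi}{\psi}=-\frac{Xy}d .$$
Using $\psi=d+y$, we obtain two identities:
$$\dot H_\lambda=(\lambda-1)H_\lambda+\lambda(1+X-\lambda)\psi+I(\lambda)\,y,\tag{10}$$
$$\dot X=X\Big(1+X-\frac{qv}d+(2X+p)\frac yd\Big)-\frac{r^2\psi''\,y\,d}{\psi}.\tag{11}$$
Let $\Gamma=\max(\gamma,1)$.

*Step 1. If $\lambda>\Gamma$, there is no point at which both $H_\lambda>0$ and $1+X>\lambda$.*

Suppose both inequalities hold at some point. There $X>0$, so $u>a$ and $\psi''\le0$. Also $qv/d<\lambda<1+X$ and $I(\lambda)>0$. Hence (10) and (11) give $\dot H_\lambda>0$ and $\dot X>0$.

It follows that if both inequalities hold at $r_0$, they hold on all of $[r_0,R)$, and $H_\lambda$ increases there. Thus $\psi>H_\lambda(r_0)/\lambda>0$ on $[r_0,R)$. This contradicts $\psi(u(r))\to\psi(1)=0$ as $r\to R$.

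*Step 2. If $\gamma\ge1$, then $H_\gamma\le0$ on $(0,R)$.*

At a point where $H_\gamma>0$, we have $H_\lambda>0$ for all $\lambda>\gamma$. Step 1 then gives $1+X\le\gamma$. By (10),
$$\dot H_\gamma\le(\gamma-1)H_\gamma\quad\text{on }\{H_\gamma>0\}.$$
Since $H_\gamma<0$ near $0$, Gronwall's inequality shows that this set is empty.

*Step 3. If $\gamma<1$, then $H_1\le0$ on $(0,R)$.*

In this case $q=p\gamma+\gamma(\gamma-1)<p\gamma<p$.

Where $u\ge a$ and $H_1>0$, we have $X\ge0$, and (10) gives $\dot H_1=X\psi+(p-q)y>0$. As in Step 1, this would keep $\psi$ bounded away from zero up to $R$. So $H_1\le0$ wherever $u\ge a$.

For the region $u<a$, consider $T=y^2-2W+\frac{q^2}pv^2$. By (9),
$$\dot T=-\frac2p(py-qv)^2-2q\Big(1-\frac qp\Big)vy\le0\quad\text{on }(0,R).$$
Since $\lim_{r\to R}T\ge-2W(1)\ge0$, we have $T\ge0$ everywhere. Where $u<a$, (6) gives $y\ge\gamma v\ge qv/p$. If also $d>0$, then
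$$2yd\le\psi^2-y^2\le\frac{q^2}pv^2\le qvy .$$
Thus $d\le qv/2$, and $H_1\le0$.

*Step 4. Conclusion.* By Steps 2 and 3, $qv/d\ge\Gamma$ wherever $d>0$. If $1+X>qv/d$ at such a point, any $\lambda$ strictly between these two numbers contradicts Step 1. ∎

## 4. Positivity of $\phi$ and finite intervals

For a profile $u=u_\alpha$, keep the notation $y=u'$ and $v=u/r$, and set
$$\xi=\frac\phi{u'},\qquad \eta=\frac\phi{ru'}.$$
By (5),
$$(r^py^2\xi')'=r^{p-2}(2qvy-py^2)\,\xi,\qquad (r^{p+2}y^2\eta')'=-2r^{p+1}Fy\,\eta .\tag{12}$$
As long as $\phi>0$, define $V=-y^2\dot\eta/\eta$. The second identity in (12) becomes
$$(r^{p+1}\eta V)'=2r^{p+1}Fy\,\eta,\tag{13}$$
or equivalently
$$\dot V=2rFy-(p+1)V+\frac{V^2}{y^2}.\tag{14}$$

**Proposition 10.** *Assume (H0)–(H3), and let $u$ be a profile. Then $\phi>0$ on $(0,R)$, and $\phi(R)>0$ if $R<\infty$. Moreover:*

*(i) if $p\le0$, then $\xi'>0$ on $(0,R)$;*

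*(ii) if $p>0$, then $V\le\min(\psi^2,\psi y)$ on $(0,R)$.*

*Proof.* Let $p\le0$. By (4), $\xi>0$ near $0$ and $r\xi'/\xi\to1$ as $r\to0$. The coefficient $2qvy-py^2$ in (12) is positive, so $\xi$ and $\xi'$ remain positive. This proves all the claims in this case.

Let $p>0$ and put $B=\min(\psi^2,\psi y)$. On the open set $\{\psi<y\}$, $B$ equals $2\max(W,0)$. On the open set $\{\psi>0\}$, it is a minimum of two $C^1$ functions. These sets cover $(0,R)$, so $B$ is locally Lipschitz. We claim that
$$\Delta:=\dot B-2rFy+(p+1)B-\frac{B^2}{y^2}\ge0\quad\text{a.e. in }(0,R).$$
There are three cases.

* On $\{\psi=0\}$ we have $B=0$, so $\Delta=-2rFy$ a.e. By (H1), $F\le0$ at every point of $[0,1]$ where $W\le0$. Hence $\Delta\ge0$.
* On $\{0<\psi\le y\}$ we have $B=2W$, so $\Delta=\psi^2(p+1-\psi^2/y^2)\ge0$ a.e.
* On $\{\psi>y\}$ we have $B=\psi y$. By (9) and Proposition 9,
$$\Delta=r\psi'(\psi-y)^2+\psi(qv+y-\psi)=\psi\,d\,\Big(\frac{qv}d-1-X\Big)\ge0 .$$

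Let $(0,r_*)$ be the maximal initial subinterval of $(0,R)$ on which $\phi>0$. By (14), the difference $J=B-V$ satisfies
$$\dot J+\Big(p+1-\frac{B+V}{y^2}\Big)J=\Delta\ge0\quad\text{a.e. in }(0,r_*).$$
By (4), both $V/y^2=1+ru''/u'-r\phi'/\phi$ and $B/y^2$ are $O(r^2)$ at the origin. So this equation has a positive integrating factor asymptotic to $r^{p+1}$ at $0$. Since $r^{p+1}J=O(r^{p+1+2\gamma})\to0$, we conclude that $J\ge0$ on $(0,r_*)$.

In particular, $\dot\eta/\eta\ge-\psi/y$. Hence $\eta$ cannot tend to zero at a finite radius where $y>0$. Therefore $r_*=R$, and $\phi(R)>0$ if $R<\infty$. ∎

**Proof of Theorem 1(a) and (c).** By Lemma 8 and Proposition 10, $R'(\alpha)<0$ on $\mathcal A$. By Lemma 8(i), no component of $\mathcal A$ can then have a finite right endpoint. Hence
$$\mathcal A=(\alpha_*,\infty)\quad\text{for some }\alpha_*\ge0,$$
and $\alpha\mapsto R(\alpha)$ is a decreasing bijection from $\mathcal A$ onto $(0,\infty)$. Together with Lemma 6, this proves (a).

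The bounds and monotonicity in (c) follow from Lemma 6. Since $\phi>0$ and $\mathcal L\phi=0$, the integral in (c) equals $\int_0^Rr^p\phi^2\,|(\zeta/\phi)'|^2\,dr$, which is positive. ∎

## 5. The half-line: proof of Theorem 1(b)

### Necessity of the conditions

Let $u$ be a profile with $R=\infty$. If (E) fails, then (H1) gives $F\equiv0$ on a left neighbourhood of $1$. For large $r$, $u$ is then a linear combination of $r^\gamma$ and $r^{\gamma_-}$, and cannot tend to $1$. So (E) holds.

If $p\le0$, then $G$ is strictly increasing by (8), and $G(0+)\ge0$. Along a sequence $r_j\to\infty$ with $u'(r_j)\to0$, we have $G(r_j)\to-W(1)$. Hence $W(1)<0$.

### Uniqueness

**Lemma 11.** *Let $p>0$, assume (H0)–(H3), and let $u$ be a profile with $R=\infty$. Then $\eta'>0$ at some point where $u>a$.*

*Proof.* It suffices to find arbitrarily large radii at which $V<0$.

Suppose first that $W(1)<0$. For large $r$ we have $\psi=0$, so $V\le0$ by Proposition 10. By (H1) and (E), the right side of (13) is non-positive for large $r$ and does not vanish identically near infinity. Thus $V<0$ for all large $r$.

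Suppose now that $W(1)=0$. By (E) and (H3), $\psi$ is positive and concave on $[a,1)$. So $\psi(s)\ge c(1-s)$ there, for some $c>0$. It follows that $F'(1)=M^2$ with $M>0$, and that $\psi(s)\sim M(1-s)$ as $s\uparrow1$.

We use the following elementary fact. Let $w$ be bounded near infinity and satisfy
$$-w''-\frac prw'+k(r)w=g(r),\qquad k(r)\to M^2,\quad r^jg(r)\to g_0 .$$
Then $r^jw\to g_0/M^2$. Indeed, given $\varepsilon>0$, the maximum principle on a half-line $[r_0,\infty)$ with $r_0$ large places $w$ between the two functions
$$(g_0/M^2\pm\varepsilon)r^{-j}\pm(Ce^{-Mr/2}+\delta r),$$
for a suitable $C$ and every $\delta>0$. Let $\delta\to0$, then $r\to\infty$, then $\varepsilon\to0$.

Apply this first to $w=1-u$, with $k=-F(u)/(1-u)$ and $g=qu/r^2$. Apply it next to $w=y$, which is bounded near infinity by Lemma 7, with $k=F'(u)+(p+q)/r^2$ and $g=2qu/r^3$. We get
$$1-u\sim\frac q{M^2r^2},\qquad y\sim\frac{2q}{M^2r^3}.$$
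Consequently,
$$2rFy\sim-\frac{4q^2}{M^2r^4},\qquad \psi^2\sim\frac{q^2}{M^2r^4},\qquad \psi y=O(r^{-5}).$$

Assume that $V\ge0$ for all large $r$. Then $0\le V\le\psi y$ by Proposition 10, and (14) gives
$$\dot V\le2rFy+\psi^2\le-c\,r^{-4}$$
for large $r$, with some $c>0$. Integrating from $r$ to $\infty$ gives $V\ge\frac c4r^{-4}$. This contradicts $V=O(r^{-5})$. ∎

Let $\beta\in\mathcal A_\infty$ and $c\in(0,1)$. For $\alpha$ near $\beta$, the solution $u_\alpha$ increases with positive slope up to the level $c$. It reaches that level at a radius $\rho(\alpha)$ which is $C^1$ in $\alpha$. At $\alpha=\beta$,
$$\frac{d\rho}{d\alpha}=-\xi<0,\qquad \frac d{d\alpha}u_\alpha'(\rho)=u'\xi',\qquad \frac d{d\alpha}\big(\rho\,u_\alpha'(\rho)\big)=\rho^2u'\eta',$$
where the right sides are evaluated at $\rho(\beta)$.

Take $\alpha$ slightly larger than $\beta$, and apply Lemma 5 with $u_1=u_\alpha$, $u_2=u_\beta$ and $m=1$.

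* If $p\le0$, condition (i) holds by Proposition 10(i).
* If $p>0$, use Lemma 11 to choose $c>a$ with $\eta'(\rho(\beta))>0$. Then condition (ii) holds.

In both cases $\alpha\in\mathcal A$. Since $\beta\notin\mathcal A=(\alpha_*,\infty)$, it follows that $\beta=\alpha_*$. Together with Lemma 6, this proves uniqueness.

### Existence

Assume (E). By Lemma 8(iii), it suffices to show that $\alpha_*>0$. If $W(1)<0$, this follows from Lemma 8(ii), because $u_0\equiv0$.

It remains to treat the case $W(1)=0$, $p>0$. Then $W\ge0$ on $[0,1]$, $W>0$ on $[a,1)$, and $a>0$.

For $\alpha\in\mathcal A$, put $K=2G-\gamma^2v^2=y^2-\gamma^2v^2-2W$. By (4), $K(0+)=0$. By (9) and $I(\gamma)=0$,
$$\dot K=-2(y-\gamma v)(py+\gamma v).$$
Wherever $K>0$ we have $y>\gamma v$, and hence $\dot K<0$. Therefore $K\le0$, and so $G\le\gamma^2/(2r^2)$ on $(0,R(\alpha)]$.

Let $\rho$ be the radius at which $u_\alpha=a$. Since $G(R)\ge0$, integrating (8) gives
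$$G\ge-\frac q{2\rho^2}\ \text{ on }[\rho,R],\qquad p\int_\rho^R\frac{u'^2}r\,dr\le\frac{\gamma^2+q}{2\rho^2}.\tag{15}$$

Suppose that $\alpha_*=0$. Then we may let $\alpha\to0$, and $\rho\to\infty$. Fix $a'\in(a,1)$. For large $\rho$, the first bound in (15) gives $u'^2\ge W(a')>0$ while $a\le u\le a'$. This range of heights is therefore crossed within $[\rho,2\rho]$, and
$$\int_\rho^R\frac{u'^2}r\,dr\ge\frac{(a'-a)\sqrt{W(a')}}{2\rho}.$$
This contradicts the second bound in (15) for large $\rho$. ∎

## 6. Sign-changing solutions: proof of Theorem 1(d)

Suppose that a solution has minimum $-m<0$, attained at $r_0\in(0,R)$. Since $W$ is non-decreasing on $[1,\infty)$, the hypothesis gives $\sigma\in[0,\min(m,1)]$ with $W(\sigma)\le W(-m)$.

Let $r_1\in(r_0,R]$ be the first point after $r_0$ at which $u=\sigma$; possibly $r_1=\infty$. On $(r_0,r_1)$ we have $|u|\le m$, with strict inequality somewhere. By (7), $E_m$ is non-increasing and non-constant there. Hence
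$$-W(-m)=E_m(r_0)>\lim_{r\to r_1}E_m(r)\ge-W(\sigma),$$
a contradiction. ∎

## 7. Non-uniqueness: proof of Theorem 2

**Lemma 12.** *Assume (H0), (H1) and (E). Suppose that $0<\alpha_1<\alpha_0$, with $\alpha_1\in\mathcal A$ and $\alpha_0\notin\overline{\mathcal A}$. Then there are at least two profiles with $R=\infty$, and at least three for each large finite $R$.*

*Proof.* Let $(\beta_0,\beta_1)$ be the component of $\mathcal A$ containing $\alpha_1$, and let $(\beta_2,\infty)$ be the unbounded component. Then $0<\beta_1<\alpha_0<\beta_2$. By Lemma 8(iii), $\beta_1,\beta_2\in\mathcal A_\infty$. By Lemma 8(i), the continuous function $R(\alpha)$ tends to $\infty$ at each of $\beta_0,\beta_1,\beta_2$. So it takes every large value at least three times. ∎

**Lemma 13.** *Assume (H0), (H1) and $W(1)>0$. Then $\mathcal A$ contains all small $\alpha>0$.*

*Proof.* Here $a>0$. Fix $r_0\ge1$ with $C_0/r_0<W(1)/4$. For small $\alpha$ we have $u_\alpha<a$ on $(0,r_0]$, $u_\alpha'(r_0)\le1$ and $|G(r_0)|<W(1)/4$. By (6), $u_\alpha$ increases to the level $a$. After that, as long as $u_\alpha'\ge0$ and $u_\alpha\le1$, Lemma 7 gives
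$$\tfrac12u_\alpha'^2=G+W(u_\alpha)\ge-\tfrac12W(1)+W(1)>0 .$$
So $u_\alpha$ reaches $1$ at a finite radius, with positive slope throughout. ∎

**Proof of (a).** Write $F_a(s)=s(s-a)(s-1)$. Its potential satisfies $W(1)=(2a-1)/12$.

Theorem 1 applies to $F_{1/2}$, since $\sqrt{W}=\frac12s(1-s)$ on $[0,1]$. By Section 5, $\alpha_*>0$, and $u_\alpha$ is not a profile for $\alpha<\alpha_*$. Fix $\alpha_0\in(0,\alpha_*)$.

We claim that $u=u_{\alpha_0}$ has a critical point before reaching $1$. Otherwise, by (6), it increases to a limit $\ell\in(\frac12,1)$. Its derivative is bounded near infinity by Lemma 7. Then (1) gives $u''\to F_{1/2}(\ell)\ne0$, which is impossible.

By (C), there are therefore $r_1>0$ and $m\in(\frac12,1)$ such that
$$0<u<m\ \text{ on }(0,r_1],\qquad u'(r_1)<0 .\tag{16}$$
Property (16) is stable under small changes of $\alpha$ and $a$, and it prevents $u$ from being a profile. So there is $\varepsilon\in(0,m-\frac12)$ such that, for $F=F_a$ with $\frac12<a<\frac12+\varepsilon$, property (16) holds for all $\alpha$ near $\alpha_0$. In particular, $\alpha_0\notin\overline{\mathcal A}$. For these $a$ we have $W(1)>0$, so Lemmas 13 and 12 give the result. ∎

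**Proof of (b).** Since $q>p$, we have $\gamma>1$. Fix $a\in(\frac12,\frac12+\varepsilon)$, $m$ and $\alpha_0$ as above.

Let $\widetilde F=\chi F_a$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $(-\infty,m]$ and $\chi=0$ on $[1,\infty)$. Then $\int_0^1\widetilde F\ge\int_0^1F_a>0$. By Lemma 13, there is $\alpha_1\in(0,\alpha_0)$ for which the solution $u$ with nonlinearity $\widetilde F$ increases and crosses $1$.

After the crossing, $(r^pu')'=qr^{p-2}u>0$, so $u$ keeps increasing. There $u=A_1r^\gamma+A_2r^{\gamma_-}$, and $A_1>0$ because $ru'-\gamma_-u>0$. Since $\gamma>1$, both $u$ and $u'$ tend to $\infty$.

Choose $g\in C^1(\mathbb R)$ with $g<0$ on $(0,1)$, $g=0$ elsewhere, and $\int_0^1(g+\widetilde F)<0$. For $L>1$ put
$$F^L(s)=\widetilde F(s)+g(s-L).$$
For large $L$, the solution with parameter $\alpha_1$ reaches the level $L$ at a radius $r\ge1$ with arbitrarily large slope $y$. For heights $s\in[L,L+1]$ we have $dy/ds\ge-\|g\|_\infty-p$ as long as $y\ge1$. So for large $L$ this solution reaches $L+1$ with positive slope throughout.

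On the other hand, $F^L=F_a$ on $[0,m]$, so (16) still holds for all $\alpha$ near $\alpha_0$. Now divide $u$ by $L+1$. The resulting nonlinearity
$$F(s)=\frac{F^L((L+1)s)}{L+1}$$
satisfies (H0), (H1), (E) and $W(1)<0$, and Lemma 12 applies. ∎

## 8. Proofs of the corollaries

**Lemma 14.** *Assume (H0)–(H2). Suppose that for some $c\in[a,1]$, the function $F$ is non-increasing on $[a,c]$ and convex on $[c,1]$. Then (H3) holds.*

*Proof.* Let $s\in(a,1)$ with $W(s)>0$. If $F'(s)\le0$, there is nothing to prove. Otherwise $s\ge c$. By (H2) there is $b\in(s,1]$ with $W(b)=0$. On $[s,b]$ we have $-F\ge0$ and $F'\ge F'(s)$. Hence
$$2W(s)F'(s)=2\int_s^b(-F(\tau))F'(s)\,d\tau\le-2\int_s^bF(\tau)F'(\tau)\,d\tau=F(s)^2-F(b)^2\le F(s)^2 .\qquad∎$$

Consider
$$F(s)=\kappa s(s^\mu-\theta)(s^\mu-1),\qquad \kappa>0,\quad\mu\in\{1,2\},\quad\theta<1 .$$
Then (H0), (H1) and (E) hold with $a=\max(\theta,0)^{1/\mu}$, and
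$$W(1)=\frac{\kappa\mu}{2(\mu+2)}\Big(\theta-\frac1{\mu+1}\Big).$$
Thus (H2) holds exactly when $\theta\le1/(\mu+1)$, which we now assume.

If $\theta\le0$, (H3) is vacuous. If $\theta>0$, then $F'(a)<0$, and $F''$ changes sign exactly once on $(0,\infty)$, from negative to positive. So Lemma 14 gives (H3).

Finally, $W(-m)\ge W(m)$ for all $m>0$ if $\mu=2$, or if $\mu=1$ and $\theta\ge-1$. In these cases, for $p,q>0$, Theorem 1 gives exactly one solution for every $R\le\infty$. The case $\mu=2$ is Corollary 4.

For Corollary 3, put $h_-=\frac14(3-\sqrt{9-8t})$ and $u=h/h_+$. Then $u$ solves (1)–(2) with
$$p=2,\quad q=6,\quad \mu=1,\quad \kappa=2h_+^2,\quad \theta=h_-/h_+\in(-1,1).$$
The parameter $\theta$ is continuous and strictly increasing in $t$, and equals $\frac12$ at $t=1$. This gives existence and uniqueness for $t\le1$. The factor $\kappa$ can be removed by rescaling $r$, so Theorem 2(a) gives the statement for $t$ slightly larger than $1$. ∎
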